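\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\theoremstyle{remark}
\newtheorem{myrem}[mythm]{Remark}

\def\R{\mathbb R}
\def\B{\mathscr B}
\def\d{\mathrm{d}}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\e{\mathrm{e}}
\def\veps{\varepsilon}
\def\S{\mathcal S}
\def\var{\mathrm{var}}
\newcommand\ea{{\veps,\alpha}}
\newcommand{\fin}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the averaging principle for\\
two time-scale regime-switching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mao and Shao established two averaging theorems for a small-noise diffusion
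that is fully coupled to a fast jump process on a countable set: convergence
in $L^1$ when the frozen chains are strongly ergodic, and weak subsequential
convergence under a weaker ergodicity assumption with a Lyapunov condition.
We derive both, under the same hypotheses, from one elementary martingale
estimate. The argument needs no coupling, time discretization or smoothing,
and it does not solve a Poisson equation. As a complement, we show that the
limit equation has a unique solution in the second case too, so that the
convergence holds in $L^1$ there as well.
\end{abstract}

\section{Introduction}

This note concerns a slow diffusion in $\R^d$ whose coefficients are selected
by a fast jump process on $\S=\{1,2,\ldots,N\}$, $N\leq\infty$. Given
$\veps,\alpha\in(0,1)$ and a Brownian motion $(W_t)$, the slow component solves
\begin{equation}\label{slow}
\d X_t^\ea=b(X_t^\ea,Y_t^\ea)\,\d t+\sqrt{\veps}\,\sigma(X_t^\ea,Y_t^\ea)\,\d W_t,
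\qquad (X_0^\ea,Y_0^\ea)=(x_0,i_0),
\end{equation}
while the fast component switches according to
\begin{equation}\label{fast}
\p\big(Y_{t+\delta}^\ea=j\,\big|\,Y_t^\ea=i,\ X_t^\ea=x\big)
=\frac1\alpha\,q_{ij}(x)\,\delta+o(\delta),\qquad j\neq i .
\end{equation}
As $\veps,\alpha\to0$, one expects $(X_t^\ea)$ to follow the vector field
$\bar b(x)$ obtained by integrating $b(x,\cdot)$ against the invariant law
$\pi^x$ of the matrix $Q(x)=(q_{ij}(x))_{i,j\in\S}$.

We first recall the earlier work. For finite $\S$, averaging and large
deviations were treated by Faggionato, Gabrielli and Ribezzi Crivellari
\cite{FGC} when $\sigma=0$, and by Budhiraja, Dupuis and Ganguly \cite{BDG}
in the presence of noise. The theorems for infinite $\S$ that we reprove are
due to Mao and Shao \cite{MS}. Their proof follows the scheme of Khasminskii
\cite{Kh}. Time is cut into intervals of length $\alpha^{3/4}$, and on each
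interval the fast process is compared with a frozen chain by means of a
coupling constructed for the purpose.

Two other methods are available for such problems. The corrector method
\cite{PSV} solves the Poisson equation $Q(x)u=\bar b-b$ and applies It\^o's
formula to $u$. Sun and Xie \cite{SX} developed it for state-dependent
switching; see also \cite{SWX}, and \cite{SYZ} for a recent application.
They assume strong ergodicity, estimate two derivatives of $u$ in $x$, and
obtain optimal rates for a slow equation with non-vanishing noise. With
coefficients that are only Lipschitz, this route calls for a smoothing step
as well. The method of Kurtz \cite{Ku92} instead proves compactness of the
random occupation measures of the fast process, disintegrates their limits,
and identifies these through a martingale problem.

Our proof rests on two observations about the space $\B$ of bounded functions
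$g(x,i)$ that are Lipschitz in $x$, uniformly in $i$.
\begin{enumerate}
\item[1)] \emph{Every function $Qg$ with $g\in\B$ averages to zero along the
process.} To see this we evaluate $g$ at the drift part of $X^\ea$, and not at
$X^\ea$ itself. The drift part is Lipschitz in time and lies within
$O(\sqrt\veps)$ of $X^\ea$. A telescoping sum then replaces It\^o's formula,
and $g$ is never differentiated.
\item[2)] \emph{$Q$ is a bounded operator on $\B$.} By the exponential series,
$\e^{LQ}b-b$ is therefore of the form $Qg$ for every $L>0$. Ergodicity says
that $\e^{LQ}b$ is close to $\bar b$ when $L$ is large. We let
$\veps,\alpha\to0$ before $L\to\infty$, so the size of $g$ is irrelevant.
\end{enumerate}
Together they show that $X^\ea$ almost solves the averaged equation, under
either ergodicity assumption, and both theorems of \cite{MS} follow in a few
lines. No lemma of the papers above is used.

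The ingredients have classical sources. Approximating a centered function by
elements of the range of the generator is the usual proof of the mean ergodic
theorem, and Kurtz \cite{Ku73} used it for random evolutions. Observation 1)
is a quantitative form, for test functions that depend on $x$, of the
stationarity identity for occupation measures in \cite{Ku92}. Telescoping a
Lipschitz corrector along a slowly moving parameter is familiar in stochastic
approximation \cite{BMP}. What we add is the passage to the drift part and its
combination with 2), which removes the regularity theory from the corrector
method for \eqref{slow}, \eqref{fast}. This step depends on the noise being
small, so it does not recover the results of \cite{SX}.

Section \ref{sec-2} lists the assumptions and the results. Among them is a
complement that we have not found in the literature: the non-uniqueness of the
limit, for which \cite{MS} makes allowance, cannot occur under the hypotheses
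of their averaging theorems. Section \ref{sec-3} proves the two observations,
and Section \ref{sec-4} deduces the results.

\section{Statement of main results}\label{sec-2}

We keep the hypotheses of \cite{MS}; all references to that paper are to its
arXiv version of December 2022. The first three concern the coefficients.
\begin{itemize}
\item[(A1)] For some $K_1,K_2>0$ and all $x,y\in\R^d$, $i\in\S$,
\[
|b(x,i)-b(y,i)|+\|\sigma(x,i)-\sigma(y,i)\|\leq K_1|x-y|,\qquad
|b(x,i)|+\|\sigma(x,i)\|\leq K_2 .
\]
\item[(A2)] Every $Q(x)$ is a conservative and irreducible rate matrix, and
\[
\kappa:=\sup_{i\in\S}\sum_{j\neq i}\sup_{x\in\R^d}q_{ij}(x)<\infty .
\]
\item[(A3)] For some $K_3>0$ and all $x,y\in\R^d$, $i\in\S$, we have
$\sum_{j\neq i}|q_{ij}(x)-q_{ij}(y)|\leq K_3|x-y|$.
\end{itemize}
Here $\|\sigma\|$ is the Hilbert--Schmidt norm. As usual, \eqref{fast} means
that $Y^\ea$ jumps to a state $j\neq Y_{t-}^\ea$ with stochastic intensity
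$\alpha^{-1}q_{Y_{t-}^\ea\,j}(X_t^\ea)$. The system is realized in this way in
\cite{MS,YZ}, by driving $Y^\ea$ with a Poisson random measure. By (A2),
$Y^\ea$ has finitely many jumps in bounded time.

Let $P_t^x=\e^{tQ(x)}$ be the semigroup of the chain frozen at $x$. We write
$\mu(h)=\sum_i\mu_ih(i)$ and $\|\mu-\nu\|_\var=\sum_i|\mu_i-\nu_i|$. Each of
the ergodicity conditions below includes the existence of an invariant
probability measure $\pi^x$ for $P_t^x$.
\begin{itemize}
\item[(A4)] For some $c_1,\lambda_1>0$,
\[
\|P_t^x(i,\cdot)-\pi^x\|_\var\leq c_1\e^{-\lambda_1t},
\qquad t>0,\ x\in\R^d,\ i\in\S .
\]
\end{itemize}
Up to the constant, the next statement is \cite[Proposition 2.1]{MS}. We
include a proof to keep the paper self-contained.

\begin{myprop}[Strongly ergodic case]\label{prop-1}
Under \textup{(A2)--(A4)},
\[
\|\pi^x-\pi^y\|_\var\leq\frac{2c_1K_3}{\lambda_1}\,|x-y|,\qquad x,y\in\R^d .
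\]
\end{myprop}

In the weaker setting, the speed of convergence may depend on the initial
state.
\begin{itemize}
\item[(A5)] There are a function $\theta:\S\to(0,\infty)$ and a decreasing
integrable function $\eta:[0,\infty)\to[0,2]$ with
\[
\|P_t^x(i,\cdot)-\pi^x\|_\var\leq\theta(i)\eta_t,
\qquad t\geq0,\ x\in\R^d,\ i\in\S .
\]
\item[(A6)] For some $c_2,c_3>0$, this function $\theta$ satisfies
\[
Q(x)\theta(i)\leq-c_2\theta(i)+c_3,\qquad x\in\R^d,\ i\in\S .
\]
\end{itemize}
Condition (A6) is the Lyapunov condition that \cite{MS} imposes when $\S$ is
infinite. If $\theta$ is bounded, it holds with $c_2=1$ and
$c_3=(\kappa+1)\sup\theta$. So it is no restriction when $\S$ is finite. For
the same reason, taking $\theta\equiv\max\{c_1,2\}$ and
$\eta_t=\e^{-\lambda_1t}$, we see that
\begin{equation}\label{implies}
\text{(A2) and (A4) imply (A5) and (A6).}
\end{equation}

It is shown in \cite{MS} that $x\mapsto\pi^x$ is $1/2$-H\"older under (A5).
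With (A6) much more is true. The following estimate is needed only for
Corollary \ref{cor-main}.

\begin{myprop}\label{prop-2}
Under \textup{(A2), (A3), (A5)} and \textup{(A6)}, there is a constant $C$
such that
\[
\|\pi^x-\pi^y\|_\var\leq C|x-y|\log\frac1{|x-y|},\qquad 0<|x-y|\leq\frac12 .
\]
\end{myprop}

We turn to the averaging principle. The limit equation is
\begin{equation}\label{ode}
\bar X_t=x_0+\int_0^t\bar b(\bar X_s)\,\d s,\qquad\text{where}\quad
\bar b(x)=\sum_{i\in\S}b(x,i)\pi_i^x .
\end{equation}
By (A1), $|\bar b|\leq K_2$ and
\begin{equation}\label{bbar}
|\bar b(x)-\bar b(y)|\leq K_1|x-y|+K_2\|\pi^x-\pi^y\|_\var .
\end{equation}
The next two statements are Theorems 2.3 and 2.4 of \cite{MS}, except that the
first is given there for a fixed time $t$. No relation between $\veps$ and
$\alpha$ is assumed.

\begin{mythm}\label{thm-1}
Under \textup{(A1)--(A4)}, equation \eqref{ode} has a unique solution, and
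\begin{equation}\label{L1}
\lim_{\veps,\alpha\to0}\E\sup_{t\leq T}|X_t^\ea-\bar X_t|=0
\qquad\text{for every }T>0 .
\end{equation}
\end{mythm}

\begin{mythm}\label{thm-2}
Let \textup{(A1)--(A3), (A5)} and \textup{(A6)} hold, and let $T>0$. The laws
of $X^\ea$, $\veps,\alpha\in(0,1)$, form a tight family on
$\mathcal C([0,T];\R^d)$. Every weak limit along a sequence
$\veps_n,\alpha_n\to0$ is concentrated on the solutions of \eqref{ode}. If
\eqref{ode} has only one solution $\bar X$, then $X^\ea$ converges weakly to
$\bar X$ as $\veps,\alpha\to0$.
\end{mythm}

Proposition \ref{prop-2} shows that the last proviso is always met.

\begin{mycor}\label{cor-main}
Under the hypotheses of Theorem \ref{thm-2}, equation \eqref{ode} has a unique
solution and \eqref{L1} holds.
\end{mycor}

\section{Construction of the approximate corrector}\label{sec-3}

In this section (A1)--(A3) are in force. Fix $T>0$ and write $(X,Y)$ for
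$(X^\ea,Y^\ea)$. The drift part of $X$ is
\[
Z_t=x_0+\int_0^tb(X_s,Y_s)\,\d s .
\]
By (A1) and Doob's inequality,
\begin{equation}\label{Z}
|Z_t-Z_s|\leq K_2|t-s|,\qquad
\E\sup_{t\leq T}|X_t-Z_t|^2\leq4K_2^2T\veps .
\end{equation}

The dynamics of $Y$ enter only through the standard compensation formula
\cite[Chapter II, Section 3]{IW}, which reads as follows. For predictable
processes $H_s(j)$, $j\in\S$, put
\[
J_t(H)=\sum_{0<s\leq t,\ Y_s\neq Y_{s-}}H_s(Y_s),\qquad
A_t(H)=\frac1\alpha\int_0^t\sum_{j\neq Y_s}q_{Y_sj}(X_s)H_s(j)\,\d s .
\]
If $\E A_T(|H|)<\infty$, then $J(H)-A(H)$ is a martingale on $[0,T]$. If $H$
is bounded, then in addition
\begin{equation}\label{iso}
\E|J_T(H)-A_T(H)|^2=\E A_T(|H|^2).
\end{equation}

Let $\B$ be the Banach space of functions $g:\R^d\times\S\to\R^d$ for which
\[
\|g\|_\B=\max\Big\{\sup_{x,i}|g(x,i)|,\
\sup_{x\neq y,\,i}\frac{|g(x,i)-g(y,i)|}{|x-y|}\Big\}
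\]
is finite, and define
\[
Qg(x,i)=\sum_{j\neq i}q_{ij}(x)\big(g(x,j)-g(x,i)\big).
\]
We have $b\in\B$ by (A1), and $\|Qg\|_\B\leq2(\kappa+K_3)\|g\|_\B$ by (A2) and
(A3). For $L>0$ the series
\[
b_L=\sum_{n\geq0}\frac{L^n}{n!}Q^nb,\qquad
u_L=\sum_{n\geq1}\frac{L^n}{n!}Q^{n-1}b
\]
therefore converge in $\B$, and
\begin{equation}\label{corr}
b=b_L-Qu_L,\qquad b_L(x,i)=\sum_{j\in\S}P_L^x(i,j)\,b(x,j).
\end{equation}
The function $u_L$ is our approximate corrector.

\begin{mylem}[Key lemma]\label{key}
There is a constant $C$, depending only on $\kappa$, $K_2$ and $T$, such that
\[
\E\sup_{t\leq T}\Big|\int_0^tQg(X_s,Y_s)\,\d s\Big|
\leq C\|g\|_\B\big(\sqrt\veps+\sqrt\alpha\big),\qquad g\in\B .
\]
\end{mylem}

We apply the lemma to the amount by which a path
$w\in\mathcal C([0,T];\R^d)$ fails to solve \eqref{ode}, namely
\[
\Phi(w)=\sup_{t\leq T}\Big|w_t-x_0-\int_0^t\bar b(w_s)\,\d s\Big| .
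\]

\begin{mycor}\label{defect}
If \textup{(A5)} and \textup{(A6)} also hold, then $\bar b$ is continuous and
\[
\lim_{\veps,\alpha\to0}\E\,\Phi(X^\ea)=0 .
\]
\end{mycor}

\noindent\textbf{Argument of Lemma \ref{key}.}
Assume $\|g\|_\B\leq1$. Take $H_s(j)=g(Z_s,j)-g(Z_s,Y_{s-})$, and abbreviate
$J=J(H)$, $A=A(H)$. We bound the three terms on the right of
\[
\int_0^tQg(X_s,Y_s)\,\d s
=\alpha J_t+\alpha(A_t-J_t)+\Big(\int_0^tQg(X_s,Y_s)\,\d s-\alpha A_t\Big).
\]

Let $t_1<\dots<t_n$ be the jump times of $Y$ in $(0,t]$, and put $t_0=0$,
$t_{n+1}=t$. Telescoping gives
\[
J_t=g(Z_t,Y_t)-g(x_0,i_0)
-\sum_{k=0}^n\big(g(Z_{t_{k+1}},Y_{t_k})-g(Z_{t_k},Y_{t_k})\big).
\]
By \eqref{Z}, the $k$th summand has norm at most $K_2(t_{k+1}-t_k)$. Hence
$|\alpha J_t|\leq\alpha(2+K_2T)$ for all $t\leq T$, whatever the number of
jumps.

Since $|H|\leq2$, we have $A_T(|H|^2)\leq4\kappa T/\alpha$. So \eqref{iso} and
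Doob's inequality give
\[
\E\sup_{t\leq T}\alpha|A_t-J_t|\leq4\sqrt{\kappa T\alpha}.
\]

Finally, the integrand of $\alpha A_t$ is obtained from $Qg(X_s,Y_s)$ by
replacing $X_s$ with $Z_s$ inside $g$, the rates being unchanged. The third
term is thus at most $2\kappa T\sup_{s\leq T}|X_s-Z_s|$ in norm. By \eqref{Z},
this has mean at most $4\kappa K_2T^{3/2}\sqrt\veps$.
\fin

\noindent\textbf{Argument of Corollary \ref{defect}.}

\noindent\textbf{Step 1.} We record the usual consequence of the Lyapunov
condition:
\begin{equation}\label{lyap}
c_2\,\E\int_0^T\theta(Y_s)\,\d s\leq c_3T+\alpha\theta(i_0).
\end{equation}
Let $\tau_n=\inf\{t:\theta(Y_t)>n\}$ and
$H_s(j)=(\theta(j)-\theta(Y_{s-}))\mathbf 1_{\{s\leq\tau_n\}}$. Then $A_T(|H|)$
is bounded, because
$\sum_{j\neq i}q_{ij}(x)|\theta(j)-\theta(i)|
\leq Q(x)\theta(i)+2\kappa\theta(i)\leq c_3+2\kappa\theta(i)$.
Also $J_T(H)=\theta(Y_{T\wedge\tau_n})-\theta(i_0)$. Hence, by (A6),
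\[
-\alpha\theta(i_0)\leq\alpha\,\E J_T(H)=\alpha\,\E A_T(H)
\leq c_3T-c_2\,\E\int_0^{T\wedge\tau_n}\theta(Y_s)\,\d s .
\]
As $\tau_n\uparrow\infty$, monotone convergence gives \eqref{lyap}.

\noindent\textbf{Step 2.} By \eqref{corr} and (A5),
\[
|b_L(x,i)-\bar b(x)|\leq K_2\,\theta(i)\,\eta_L ,
\]
and $\eta_L\to0$ as $L\to\infty$. In particular $\bar b$ is continuous, being
the uniform limit of the functions $b_L(\cdot,i_0)$. Again by \eqref{corr},
\[
X_t-x_0-\int_0^t\bar b(X_s)\,\d s
=(X_t-Z_t)-\int_0^tQu_L(X_s,Y_s)\,\d s
+\int_0^t\big(b_L(X_s,Y_s)-\bar b(X_s)\big)\,\d s .
\]
Keep $L$ fixed, and estimate the three terms by \eqref{Z}, Lemma \ref{key} and
\eqref{lyap} respectively. This yields
\[
\limsup_{\veps,\alpha\to0}\E\,\Phi(X^\ea)\leq\frac{K_2c_3T}{c_2}\,\eta_L .
\]
Now let $L\to\infty$.
\fin

\section{Arguments of the main results}\label{sec-4}

We first complete the proofs of the two averaging theorems.

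\medskip
\noindent\textbf{Argument of Proposition \ref{prop-1}.}
For $h:\S\to[-1,1]$ put $h_t=P_t^xh-\pi^x(h)$. Since $\pi^yQ(y)=0$,
\[
\frac{\d}{\d t}\pi^y(h_t)=\pi^y\big(Q(x)h_t\big)
=\pi^y\big((Q(x)-Q(y))h_t\big).
\]
Integrating over $[0,L]$ and using (A3), we get
\begin{equation}\label{pert}
|\pi^y(h)-\pi^x(h)|\leq|\pi^y(h_L)|+2K_3|x-y|\int_0^L\|h_t\|_\infty\,\d t .
\end{equation}
Under (A4), $\|h_t\|_\infty\leq c_1\e^{-\lambda_1t}$. Let $L\to\infty$ and take
the supremum over $h$.
\fin

\noindent\textbf{Argument of Theorem \ref{thm-1}.}
By \eqref{bbar} and Proposition \ref{prop-1}, $\bar b$ is Lipschitz with some
constant $K$. So \eqref{ode} has a unique solution, and for $t\leq T$,
\[
|X_t^\ea-\bar X_t|\leq\Phi(X^\ea)+K\int_0^t|X_s^\ea-\bar X_s|\,\d s .
\]
Gronwall's inequality gives
$\sup_{t\leq T}|X_t^\ea-\bar X_t|\leq\e^{KT}\Phi(X^\ea)$. The mean of the
right side tends to zero by \eqref{implies} and Corollary \ref{defect}.
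\fin

\noindent\textbf{Argument of Theorem \ref{thm-2}.}
As $b$ and $\sigma$ are bounded, the Burkholder--Davis--Gundy inequality gives
$\E|X_t^\ea-X_s^\ea|^4\leq C|t-s|^2$ on $[0,T]$, with $C$ independent of
$\veps,\alpha\in(0,1)$. Together with $X_0^\ea=x_0$, this is Kolmogorov's
criterion for tightness \cite[Theorem 12.3]{Bill}.

Since $\bar b$ is bounded and continuous, $\Phi$ is continuous on
$\mathcal C([0,T];\R^d)$. If $\veps_n,\alpha_n\to0$ and $X^{\veps_n,\alpha_n}$
converges weakly to $\widetilde X$, then Corollary \ref{defect} gives
\[
\E\big[1\wedge\Phi(\widetilde X)\big]
=\lim_{n\to\infty}\E\big[1\wedge\Phi(X^{\veps_n,\alpha_n})\big]=0 .
\]
Thus $\widetilde X$ solves \eqref{ode} almost surely. If the solution is
unique, the tight family has a single limit point as $\veps,\alpha\to0$, and
so converges to it.
\fin

Both theorems of \cite{MS} are now proved, and the rest of the section deals
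with the complements. The weighted contraction in the next argument follows
Hairer and Mattingly's proof of Harris' theorem \cite{HM}. Bounds of order
$r\log(1/r)$ for a perturbation of size $r$ are known for geometrically
ergodic chains in discrete time; see Herv\'e and Ledoux \cite{HL} and Rudolf
and Schweizer \cite{RS}.

\medskip
\noindent\textbf{Argument of Proposition \ref{prop-2}.}
Put $m=c_3/c_2$. The matrix $R=Q(x)+(\kappa+c_2)I$ has nonnegative entries,
and (A6) reads $R(\theta-m)\leq\kappa(\theta-m)$. Iterating this in
$P_t^x=\e^{-(\kappa+c_2)t}\sum_nt^nR^n/n!$ gives
$P_t^x(\theta-m)\leq\e^{-c_2t}(\theta-m)$. With Fatou's lemma as $t\to\infty$,
we conclude that
\[
P_t^x\theta\leq\e^{-c_2t}\theta+m,\qquad\pi^x(\theta)\leq m,\qquad x\in\R^d .
\]
Let $V=\theta+4m$, and choose $\ell$ with $\e^{-c_2\ell}+4m\eta_\ell\leq1/2$.
By (A5),
\begin{equation}\label{contr}
\sum_{j\in\S}|P_\ell^x(i,j)-\pi_j^x|\,V(j)
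\leq P_\ell^x\theta(i)+\pi^x(\theta)+4m\eta_\ell\,\theta(i)\leq\frac12V(i).
\end{equation}
Take $h$ and $h_t$ as in \eqref{pert}, whose derivation did not use (A4).
Since $\pi^x(h_t)=0$, we have
$h_{t+\ell}(i)=\sum_j(P_\ell^x(i,j)-\pi_j^x)h_t(j)$. Starting from
$|h_0|\leq2\leq V/(2m)$, induction and \eqref{contr} give
$|h_{n\ell}|\leq2^{-n}V/(2m)$. Moreover $\pi^y(V)\leq5m$ and
$\|h_t\|_\infty\leq2$. So \eqref{pert} with $L=n\ell$ yields
\[
\|\pi^x-\pi^y\|_\var\leq\frac52\,2^{-n}+4K_3\ell\,n\,|x-y| .
\]
It remains to take $n=\lceil\log_2(1/|x-y|)\rceil$.
\fin

\noindent\textbf{Argument of Corollary \ref{cor-main}.}
A solution exists by Theorem \ref{thm-2}. By \eqref{bbar} and Proposition
\ref{prop-2}, $\bar b$ has modulus of continuity $\omega(r)=Cr\log(1/r)$ for
small $r$. Osgood's criterion \cite[Chapter III, Section 6]{Har} gives
uniqueness whenever $\int_{0+}\d r/\omega(r)=\infty$, as is the case here.
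Theorem \ref{thm-2} now gives weak convergence to a deterministic path, so
$\sup_{t\leq T}|X_t^\ea-\bar X_t|\to0$ in probability. These variables are at
most $2K_2T+\sup_{t\leq T}|X_t-Z_t|$. By \eqref{Z} they are bounded in $L^2$,
and \eqref{L1} follows.
\fin

\begin{myrem}
Under (A1)--(A4), Lemma \ref{key} also gives a rate if one uses the exact
corrector, as in \cite{SX}. The functions
$v^x=\int_0^\infty(P_t^xb(x,\cdot)-\bar b(x))\,\d t$ are bounded uniformly in
$x$, and $Q(x)v^x=\bar b(x)-b(x,\cdot)$. For $f=v^x-v^y$,
\[
Q(x)f=\big(\bar b(x)-\bar b(y)\big)-\big(b(x,\cdot)-b(y,\cdot)\big)
+\big(Q(y)-Q(x)\big)v^y
\]
has supremum norm $O(|x-y|)$. Since
$f-\pi^x(f)=-\int_0^\infty P_t^xQ(x)f\,\d t$ and $\pi^x(Q(x)f)=0$, condition
(A4) gives $\|f-\pi^x(f)\|_\infty=O(|x-y|)$. Thus $u(x,i)=v^x(i)-v^x(i_0)$
belongs to $\B$, and $b=\bar b-Qu$. Using this identity in place of
\eqref{corr}, we obtain
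\[
\E\sup_{t\leq T}|X_t^\ea-\bar X_t|\leq\e^{KT}\,\E\,\Phi(X^\ea)
\leq C_T\big(\sqrt\veps+\sqrt\alpha\big).
\]
\end{myrem}

\end{document}
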